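# Second derivatives in the obstacle problem with rough obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in the plane, the second derivatives of a solution to the obstacle problem are measures whenever those of the obstacle are. We then show that this fails in every dimension $n\ge3$. This settles a question of Fernández-Real and Tione. We finally turn to one-sided regularity: for semiconcave obstacles, in any dimension, the positive part of the Hessian of the solution is in $L^2$, and this exponent is optimal.

## 1. Introduction

We start from an informal question:

$$\text{Can a membrane resting on a creased obstacle bend infinitely more than the obstacle?}$$

Writing $\mathcal M$ for the locally finite measures, the precise version was posed by Fernández-Real and Tione [FT, Section 4].

**Problem.** Let $u$ solve the obstacle problem with obstacle $\phi$, and let $D^2\phi\in\mathcal M$. Does it follow that $D^2u\in\mathcal M$?

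Their motivation was one-sided regularity: they prove that a superharmonic function with $D^2u\in\mathcal M$ has $(D^2u)_+\in L^1_{\rm loc}$.

The corresponding statement in $L^p$ is classical for $1<p<\infty$. It follows from the Lewy–Stampacchia inequality $|\Delta u|\le|\Delta\phi|$ and Calderón–Zygmund theory (see [KS]). The case $p=\infty$ goes back to Frehse [Fre]. Near the endpoint $p=1$, Brezis and Kinderlehrer [BK] proved that $\Delta u\in BV$ for regular obstacles, and Savaré [Sav] proved that taking the positive part preserves bounded Hessian. However, the Laplacian does not control the Hessian in $L^1$. Even in planar $C^1$ domains, solutions of the Dirichlet problem with smooth data need not be in $W^{2,1}$ [JK], and here the contact set is an arbitrary closed set.

The answer turns out to depend on the dimension.

**Theorem 1.1.** *Let $u$ solve the obstacle problem in $B_1\subset\mathbb R^n$, with an obstacle $\phi$ such that $D^2\phi$ is a finite measure. If $n=2$, then $D^2u\in\mathcal M(B_1)$ and*
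$$|D^2u|(B_{1/2})\le C\big(|D^2\phi|(B_1)+\|u-\phi\|_{L^1(B_1)}\big)\tag{1.1}$$
*for a universal constant $C$. If $n\ge3$, there is an obstacle in $W^{2,1}\cap\bigcap_{\alpha<1}C^{1,\alpha}$ with a solution such that $D^2u\notin\mathcal M(B_1)$.*

Most of the work is in the planar case. We sum $|D^2u|$ over the Whitney squares of $\{u>\phi\}$. At most scales the obstacle is nearly one-dimensional, which is a quantitative counterpart of Alberti's rank-one theorem [Alb]. A blow-up argument then disposes of the squares near which $u-\phi$ is far from affine. Near the remaining squares the free boundary follows a crease of $\phi$, and we show that its deviations from a line are summable to the first power.

Sections 2 and 3 contain this proof. Section 4 gives the counterexample, and Section 5 treats one-sided regularity.

### 1.1. Notation

Given $\phi\in W^{1,2}(B_1)$, a *solution* is a function $u\ge\phi$ that minimizes the Dirichlet integral among functions above $\phi$ with the same boundary values. It is superharmonic. If $\phi$ is smooth, then $u\in C^{1,1}_{\rm loc}$ and $u$ is harmonic in $\{u>\phi\}$.

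Let $\phi_j$ be mollifications of $\phi$, and let $u_j$ be the solution in $B_{9/10}$ with obstacle $\phi_j$ and boundary values $\phi_j+u-\phi$. The functions $u_j-\phi_j$ and $u-\phi$ are the projections of $-\phi_j$ and $-\phi$ onto the same convex set, for the Dirichlet seminorm. Hence
$$u_j\to u\quad\text{in }W^{1,2}(B_{9/10}).\tag{1.2}$$

Matrices carry the Euclidean norm, and $(D^2u)_+$ is the positive part in the sense of symmetric matrices. Constants $c,C$ are universal unless a dependence is indicated. A *dyadic* number is an integer power of $2$. A square $Q$ has center $z_Q$ and side $\ell=\ell(Q)$, and $kQ$ is its concentric dilate. In the plane we use the embedding $W^{2,1}\subset L^\infty$ on discs and rectangles.

## 2. Preliminary results in the plane

**Definition 2.1.** A pair $u,\phi\in C_c^{1,1}(\mathbb R^2)$ is *admissible* if $w:=u-\phi\ge0$, the set $\Omega:=\{w>0\}$ lies in $B_1$, and $u$ is superharmonic in $B_2$ and harmonic in $\Omega$. We write $K:=\mathbb R^2\setminus\Omega$ and $d:=\operatorname{dist}(\cdot,K)$.

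The planar statement will follow from an a priori estimate.

**Proposition 2.2.** *Every admissible pair satisfies $\int|D^2u|\le C\int|D^2\phi|$.*

Since $D^2w=0$ a.e. in $K$, only the integral over $\Omega$ is at stake. For the same reason,
$$\|w\|_{L^1}\le C\|\Delta w\|_{L^1}\le C\|D^2\phi\|_{L^1}.\tag{2.1}$$

### 2.1. Modifying the obstacle

In $\Omega$ we set
$$M_\phi(z):=\sup_{B(z,d(z)/2)}|D^2\phi|,\qquad M(z):=M_\phi(z)+\sup_{B(z,d(z)/2)}|D^2u|,$$
and we extend both functions by zero. Let
$$N:=\int|D^2\phi|+\int M_\phi,\qquad X:=N+\int M<\infty.$$
Interior estimates for harmonic functions give $X\le CN+C\int_\Omega|D^2u|$. By definition, for $z\in\Omega$ and $d=d(z)$,
$$|D^2w(z)|\le Cd^{-2}\int_{B(z,d/4)}M,\qquad |D^2\phi(z)|\le Cd^{-2}\int_{B(z,d/4)}M_\phi.\tag{2.2}$$

**Lemma 2.3.** *Let $(u,\phi_0)$ be admissible. There is an admissible pair $(u,\phi)$, with $\phi$ smooth in $\Omega$ and $N\le C\int|D^2\phi_0|$, such that*
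$$K\cap\{10^{-4}r\le|z-a|\le r\}\ne\emptyset\quad\text{for all }a\in K,\ r>0.\tag{2.3}$$

*Proof.* We start with $\phi=\phi_0$ and modify it twice.

**Step 1: clusters.** Call a nonempty compact set $F\subset K$ a *cluster* if
$$R_F:=\operatorname{dist}(F,K\setminus F)>100\,r_F,\qquad r_F:=\operatorname{diam}F.$$
Fix $a_F\in F$ and put $B_F:=B(a_F,R_F/4)\subset B_1$. Two clusters are nested or disjoint. Disjoint clusters have disjoint discs $B_F$. If $F'\subsetneq F$, then $R_{F'}\le r_F$ and $B_{F'}\subset B(a_F,2r_F)$. Thus the annuli
$$T_F:=\{2r_F<|z-a_F|<R_F/8\}\subset\Omega$$
are pairwise disjoint, and $\sum R_F^2<\infty$. Every proper subcluster of $F$ lies in a maximal one, and we call the maximal ones the children of $F$.

Let $\nu_F$ be the integral of $|D^2\phi|$ over $B_F\setminus\bigcup_{F'}\frac12B_{F'}$, where $F'$ runs over the children. Then $\sum\nu_F\le2\int|D^2\phi|$. Let $\pi_F$ be the affine approximation of $\phi$ given by Poincaré's inequality on $B_F\setminus\frac12B_F$. With cutoffs $\zeta_F\in C_c^\infty(B_F)$ equal to $1$ on $\frac12B_F$, define
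$$\phi_F:=\phi-\sum_{F'}\zeta_{F'}(\phi-\pi_{F'}).$$
Then $\int_{B_F}|D^2\phi_F|\le C\nu_F$, and so $|\phi_F-\pi_F|\le C_0\nu_F$ in $B_F$.

Set $b_F:=\min_F|\phi-\pi_F|$. Since $\phi_F=\pi_{F'}$ on $F'$, we have $b_F\le C_0\nu_F+b_{F'}$ for each child. If $F$ has at most one child, then $\phi_F=\phi$ at some point of $F$, and $b_F\le C_0\nu_F$. In all cases
$$b_F\le C_0\nu_F+\tfrac12\sum_{F'}b_{F'}.$$
Moreover $\sum b_F<\infty$, because $b_F\le C\|D^2\phi\|_\infty R_F^2$. Hence the numbers $E_F:=b_F+C_0\nu_F$ satisfy $\sum E_F\le C\int|D^2\phi|$.

The function $v:=u-\pi_F+C_0\nu_F$ is superharmonic in $B_F$, and $v\ge w\ge0$ on $\partial B_F\cup T_F$. Write it as a nonnegative harmonic function $v_0$ plus the Green potential of a measure $\mu\ge0$ on $F$. At some $a\in F$ we have $v(a)\le E_F$. Therefore
$$v_0(a)+\mu(F)\log(R_F/r_F)\le CE_F,$$
where the second term is absent if $r_F=0$, since then $\mu=0$. On $T_F$ this gives $v\le CE_F$ and $|D^2v|\le CE_FR_F^{-2}+C\mu(F)|z-a_F|^{-2}$. Consequently
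$$\sup_{T_F}w+\int_{T_F}|D^2w|\le CE_F.\tag{2.4}$$

**Step 2: filling the annuli.** Let $0\le\xi_F\le1$ be a standard radial cutoff for $T_F$ with
$$\{\xi_F=1\}=T_F':=\{4r_F\le|z-a_F|\le R_F/16\}.$$
(If $r_F=0$, this set is a disc.) Replace $w$ by $w(1-\sum\xi_F)$, and $\phi$ accordingly. The new pair is still $C^{1,1}$, because $w\le C_wd^2$ and $|\nabla w|\le C_wd$, so it is admissible. By (2.4), $\int|D^2\phi|$ grows at most by a constant factor.

The new contact set is $K\cup\bigcup T_F'$. Let $a\in K$. If $K$ misses $\{10^{-3}r\le|z-a|\le r\}$, then $F=K\cap B(a,10^{-3}r)$ is a cluster, and the circle $|z-a_F|=r/20$ lies in $T_F'$. So the new contact set always meets this annulus.

Now let $a\in T_F'$ and $s=|a-a_F|$. For $r\le2s$, use the circle about $a_F$ through $a$. For $2s<r\le10^4s$, use the point $a_F$. For larger $r$, use the previous case at $a_F$ with radius $r/2$. This proves (2.3).

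**Step 3: smoothing.** Let $\tilde d$ be a regularized distance [Ste, Chapter VI] with $cd\le\tilde d\le d/8$. At each $z\in\Omega$, replace $w$ and $\phi$ by their radial mollifications at scale $\tilde d(z)$. This changes neither $\Omega$ nor the harmonic function $u$, and it preserves admissibility. The operation fixes affine functions. By Poincaré's inequality, the new $M_\phi(z)$ is therefore at most a constant times the average of the old $|D^2\phi|$ on $B(z,3d(z)/4)$. Fubini's theorem concludes the proof. ∎

From now on we assume the conclusions of Lemma 2.3. We have to show that $X\le CN$.

### 2.2. A Hardy inequality

The next lemma follows the use of accessible boundary points for pointwise Hardy inequalities in [KL, Azz].

**Lemma 2.4.** *There is a universal $\sigma\in(0,\frac12]$ with the following property. Let $z\in\Omega$, $r=d(z)$ and $Y=\int_{B(z,20r)}(d/r)^\sigma M$. There is an arclength curve $\gamma:[0,l]\to B(z,20r)$ from $K$ to $z$, with $l\le Cr$, such that*
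$$d(\gamma(s))\ge cs,\qquad w(\gamma(s))\le s|\nabla w(z)|+C(s/r)^\sigma Y.$$
*In particular,*
$$w(z)\le Cr|\nabla w(z)|+CY.\tag{2.5}$$

*Proof.* Let $\lambda=10^{-6}$, and let $a\in K$ be a point nearest to $z$. By (2.3) there is $a'\in K$ with $r':=|a-a'|\in[10^{-4}r,r]$.

We draw two paths from $z$, and stop each of them when $d$ first equals $\lambda r$. The first goes straight towards $a$. The second goes towards $a$ until it reaches $\partial B(a,r')$, and then follows that circle towards $a'$. Both have length at most $5r$ and stay in $\overline B(z,2r)\cap\{\lambda r\le d\le r\}$. The discs of radius $20\lambda r$ about their endpoints are disjoint.

Iterating, we get $2^k$ points at generation $k$, with disjoint discs of radius $20\lambda^kr$ inside $B(z,20r)$. Each infinite branch defines a curve $\gamma$, which we parametrize from its endpoint in $K$. On its $k$-th piece, $s$ and $d$ are comparable to $\lambda^kr$. Choose the branch uniformly at random. By (2.2),
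$$\mathbb E\int_0^l(r/s)^\sigma s\,|D^2w(\gamma(s))|\,ds\le C\sum_k2^{-k}\lambda^{-2k\sigma}Y\le CY,$$
provided $\lambda^{-2\sigma}\le\frac32$. Fix a branch that satisfies this bound. Then
$$w(\gamma(s))\le s|\nabla w(z)|+\int_0^l\min(s,s')\,|D^2w(\gamma(s'))|\,ds',$$
and $\min(s,s')\le s^\sigma(s')^{1-\sigma}$ gives the claim. ∎

### 2.3. Cancellation across scales

Let $\chi_s$ be the normalized indicator of $B_s$, and let $\rho_r:=\chi_{r/2}*\chi_{r/4}*\cdots$. This is a smooth radial mollifier supported in $\overline B_r$, and $\rho_{2r}=\chi_r*\rho_r$. We write $f_r:=f*\rho_r$.

The following telescoping argument is in the spirit of quantitative differentiation. Its corollary is related to the estimates of [Jon, CKN].

**Lemma 2.5.** *Let $A$ be a finite vector-valued measure on $\mathbb R^2$, and let $k\ge1$ be dyadic. To each dyadic square $Q$ one can assign a unit vector $\hat A$ and a number $\mathcal D_k(Q)$ such that $g_r:=|A_r|-\hat A\cdot A_r\ge0$ satisfies*
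$$\int_{kQ}g_r\le(\ell/r)^{1/2}\mathcal D_k(Q)\quad\text{for all dyadic }r\le k\ell,\qquad\sum_Q\mathcal D_k(Q)\le C_k|A|(\mathbb R^2).$$

We will repeatedly use the identity
$$\big|A_r-|A_r|\hat A\big|^2=2|A_r|g_r.\tag{2.6}$$

*Proof.* For dyadic $r<R$, let $\chi_{r,R}:=\chi_r*\chi_{2r}*\dots*\chi_{R/2}$. This is the convolution of $\chi_{R/2}$ with a radial probability measure on $\overline B_{R/2}$, so $\chi_{r,R}\ge cR^{-2}$ on $B_{R/2}$. Define
$$G_R:=\sum_{r<R}(r/R)^{1/2}\big(\chi_{r,R}*|A_r|-|A_R|\big).$$
Each bracket is nonnegative and has integral $\|A_r\|_{L^1}-\|A_R\|_{L^1}$. By telescoping,
$$\sum_R\int G_R\le\sum_{j\ge1}j2^{-j/2}|A|(\mathbb R^2).$$

Given $Q$, take $R=4k\ell$ and a point $z\in Q$ where $G_R$ does not exceed its mean on $Q$. Choose $\hat A$ with $\hat A\cdot A_R(z)=|A_R(z)|$. The bracket at $z$ then equals $\chi_{r,R}*g_r(z)$, which is at least $cR^{-2}\int_{kQ}g_r$. We may take $\mathcal D_k(Q)=C_k\int_QG_R$. ∎

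**Corollary 2.6.** *Let $E\subset\mathbb R^2$ have finite perimeter, and let $\beta_E(Q):=\ell^{-2}\min_P|kQ\cap(E\triangle P)|$, the minimum being over half-planes. Then $\sum_Q\ell(Q)\beta_E(Q)^4\le C_k\operatorname{Per}(E)$.*

*Proof.* Apply Lemma 2.5 to $A=Df$, where $f=\mathbf 1_E$, with $8k$ in place of $k$. By scaling, it suffices to show that $\beta_E(Q)^4\le C_k\mathcal D$ when $\ell=1$ and $\mathcal D_{8k}(Q)\le\mathcal D$, with $0<\mathcal D\le\frac12$.

Let $Q'\supset kQ$ be the concentric square of side $2k$ with a side parallel to $\hat A$. The divergence theorem gives $\int_{2Q'}|\nabla f_s|\le C_k+s^{-1/2}\mathcal D$. Take a dyadic $r\in[\mathcal D,2\mathcal D]$. Then
$$\|f-f_r\|_{L^1(Q')}\le\sum_{s<r}s\int_{2Q'}|\nabla f_s|\le C_k\mathcal D.$$
By (2.6), the derivative of $f_r$ orthogonal to $\hat A$ has $L^1(Q')$ norm at most $C_k\mathcal D^{1/4}$. The negative part of $\hat A\cdot\nabla f_r$ is bounded by $g_r$. So $f$ is within $C_k\mathcal D^{1/4}$, in $L^1(Q')$, of a monotone function of $\hat A\cdot z$. The set where that function exceeds $\frac12$ gives the half-plane. ∎

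## 3. Bounded Hessian in the plane

Decompose $\Omega$ into the maximal dyadic squares with $\operatorname{dist}(Q,K)\ge10\ell(Q)$. On such a Whitney square, $10\ell\le d\le30\ell$. Set
$$\delta(Q):=\int_Q|D^2u|,\qquad X_*(Q):=\sum_{j\ge0}2^{-4j}\int_{2^jQ}(d/\ell)^\sigma M.$$
A point $z$ lies in $kQ$ for at most $Ck^2$ Whitney squares of each size, and only if $d(z)\le Ck\ell$. Therefore
$$\sum_QX_*(Q)\le CX,\qquad\sum_Q\int_{kQ}(d/\ell)^\sigma M_\phi\le C_kN.\tag{3.1}$$
Also $\delta(Q)\le X_*(Q)$. We call $Q$ *$L$-flat* if $w(z_Q)>LX_*(Q)$.

**Proposition 3.1.** *For all $\eta>0$ and $L\ge1$, the sum of $\delta(Q)$ over the squares that are not $L$-flat is at most $\eta X+C_{\eta,L}N$.*

**Proposition 3.2.** *For every $\eta>0$ there is $L$ such that the sum of $\delta(Q)$ over the $L$-flat squares is at most $\eta X+C_\eta N$.*

### 3.1. Squares that are not flat

*Proof of Proposition 3.1.* Apply Lemma 2.5 to $A=D^2\phi$. We claim that, for some dyadic $k=k(\eta,L)$, the conditions
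$$\ell\le\frac1k,\qquad w(z_Q)\le LX_*(Q),\qquad\mathcal D_k(Q)+\int_{kQ}(d/\ell)^\sigma M_\phi\le\frac{X_*(Q)}k\tag{3.2}$$
imply $\delta(Q)\le\eta X_*(Q)$.

The claim suffices. Squares that violate the last condition contribute at most $C_kN$, by (3.1) and Lemma 2.5. Squares with $\ell>1/k$ also contribute at most $C_kN$, by (2.1) and the interior estimate $\delta(Q)\le C\ell^{-2}\|w\|_{L^1}+C\int_{2Q}|D^2\phi|$.

Suppose that the claim fails along a sequence $k\to\infty$. Normalize so that $z_Q=0$, $\ell=1$ and $X_*(Q)=1$, and subtract from $u$ and $\phi$ the tangent plane of $\phi$ at $0$. Rotate so that $\hat A=\operatorname{diag}(\lambda_1,\lambda_2)$ with $|\lambda_2|\ge1/\sqrt2$. Call the resulting functions $u^k,\phi^k,w^k$. The discs in which $u^k$ is superharmonic exhaust the plane.

Along a subsequence, the distance functions converge locally uniformly to some $d_\infty$. The measures $d^\sigma M\,dz$ converge weakly to some $\xi$ with $\xi(B_R)\le CR^4$ for $R\ge1$. Let $U\ne\mathbb R^2$ be the component of $\{d_\infty>0\}$ containing $0$.

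By (2.2) and (3.2), $\phi^k\to0$ in $C^2_{\rm loc}(U)$. We have $u^k\ge\phi^k$ and $u^k(0)\le L$. By Harnack's inequality, a subsequence of $u^k$ and $w^k$ converges in $C^2_{\rm loc}(U)$ to a harmonic function $v\ge0$. Since $\delta(Q)>\eta$ along the sequence, $v$ is not affine. In particular $v>0$.

**Step 1: the obstacle vanishes in a strip.** Fix a dyadic $r$, and write $A_r=f\hat A+Z$ with $f=|A_r|$. The identity $\partial_1(A_r)_{22}=\partial_2(A_r)_{12}$ reads
$$\lambda_2\,\partial_1f=\partial_2Z_{12}-\partial_1Z_{22}.$$
For a cutoff $\zeta\ge0$, put $F(t):=\int f\,\zeta^2(\cdot-te_1)$. By (2.6) and the Cauchy–Schwarz inequality,
$$|F'|\le C_{\zeta,r}\,k^{-1/2}\sqrt F$$
on bounded intervals, for $k$ large. If $\zeta$ is supported in $U$ and $r$ is small, then $F(0)\to0$. Hence $F\to0$ locally uniformly.

Let $\Sigma:=U+\mathbb Re_1$, and let $\Sigma'\subset\Sigma$ be a compact rectangle with $0$ in its interior. Finitely many cutoffs show that, for small fixed $r$, $D^2\phi^k_r\to0$ in $L^1(\Sigma')$. Since $\phi^k_r\to0$ near $0$, it follows that $\phi^k_r\to0$ uniformly on $\Sigma'$. By superharmonicity,
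$$u^k\ge u^k_r\ge\phi^k_r\ge-o(1)\quad\text{on }\Sigma'.$$
We also have $u^k\to v>0$ near $0$. The mean value inequality along chains of discs then bounds $u^k$ below by a positive constant on compact subsets of $\Sigma$, for $k$ large. Thus $\inf_{U\cap\Sigma'}v>0$ for every such $\Sigma'$.

**Step 2: $U=\Sigma$.** For $z\in U$, the curves of Lemma 2.4 subconverge to a curve in $U\cap\overline B(z,20d_\infty(z))$ along which $v$ tends to $0$. If $\partial U$ met $\Sigma$, a point $z$ close to $\partial U\cap\Sigma$ would contradict Step 1. So $U=\Sigma$ is a half-plane or a strip.

**Step 3: boundary values.** With $t=d_\infty(z)$, the estimates (2.2) and (2.5) give in the limit
$$|D^2v(z)|\le Ct^{-2-\sigma}\xi(\overline B(z,t)),\qquad v(z)\le Ct|\nabla v(z)|+Ct^{-\sigma}\xi(\overline B(z,20t)).$$
Integrate over a bounded horizontal segment at small distance $t$ from $\partial U$. We obtain successively
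$$\int|D^2v|=O(t^{-1-\sigma}),\qquad\int|\nabla v|=O(t^{-\sigma}),\qquad\int v=O(t^{1-\sigma}).$$
By odd reflection, $v$ vanishes continuously on $\partial U$.

In a half-plane, a positive harmonic function with zero boundary values is affine, which we have excluded. In a strip, it has the form $(\alpha e^{\lambda z_1}+\alpha'e^{-\lambda z_1})\sin(\lambda z_2+b)$. This is incompatible with the polynomial growth of $D^2v$ on the middle line. ∎

### 3.2. Flat squares

We use three parameters, chosen in this order: a large dyadic $H$, a small $h_0$, and a large $L$.

Let $Q$ be $L$-flat, and let $\pi$ be the tangent plane of $w$ at $z_Q$. Let $e\in\{\pm e_1,\pm e_2\}$ maximize $\theta:=\partial_ew(z_Q)$. By (2.5), $w(z_Q)\le C\theta\ell$. By (2.2) and $w\ge0$, we have $\pi\ge-CX_*(Q)$ on $3Q$. For $L$ large it follows that
$$\theta\ell/2\le\pi\le C\theta\ell\quad\text{on }Q.$$

Put $R:=H\ell$. Let $z_0$ be the zero of $\pi$ on the line $z_Q+\mathbb Re$. Let $\mathbf t\in e^\perp+[-1,1]e$ be parallel to $\{\pi=0\}$, where $e^\perp$ is a unit vector orthogonal to $e$.

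We now *normalize*. We subtract from $u$ and $\phi$ the tangent plane of $\phi$ at $z_Q$, move $z_0$ to the origin, dilate by $1/R$, and divide the functions by $\theta R$. Points are then written as $x\mathbf t+ye=(x,y)$. These coordinates preserve area, and distances and mollifiers remain Euclidean. Now $\pi=y$, and
$$Q\subset\{|x|\le1/H,\ 1/(2H)\le y\le C/H\}.$$

In the normalized picture, set
$$\varepsilon:=\int_{B_{500}}d^\sigma M,\qquad\varepsilon_\phi:=\int_{B_{500}}d^\sigma M_\phi,\qquad\tau:=\varepsilon^{1/10},$$
$$W:=\{|x|,|y|\le8\},\qquad W^+:=W\cap\{y\ge\tau\}.$$
Squares with $\varepsilon=0$ have $\delta(Q)=0$ and are discarded. Since $\varepsilon\le C_H/L$, we may assume that $\varepsilon$ is as small as we like in terms of $H$ and $h_0$. We first observe that
$$d\ge cy,\qquad|w-y|+|\nabla(w-y)|+|\phi|+|\nabla\phi|\le\tau^2\qquad\text{in }W^+.\tag{3.3}$$
Indeed, move along a segment in $W^+$ starting at $z_Q$. As long as $d\ge\tau^2$, (2.2) gives $|D^2w|+|D^2\phi|\le C\tau^5$, and hence the second bound. Then (2.5) gives $y/2\le Cd+C\tau^9$. So $d\ge cy>\tau^2$, and the process never stops.

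Next we define a substitute for the free boundary. Let $\vartheta$ be dyadic with $\vartheta\le\theta<2\vartheta$. In the original variables, consider the open set
$$O_{e,\vartheta}:=\{\partial_ew>\vartheta/2,\ |\nabla w|<4\vartheta\}\subset\Omega.$$
In the normalized picture it contains all points where $|\nabla(w-y)|\le\frac14$, and on it $w_y>\frac14$. For $|x|\le8$, let $I$ be the component of its intersection with the line $\{(x,\cdot)\}$ that contains $(x,\tau)$. Let $(x,a(x))$ be the lower endpoint of $I$. Then
$$-7\tau\le a(x)<\tau,\qquad d(x,a(x))\le9\tau.\tag{3.4}$$
The first bound follows from $w\ge0$ and $w(x,\tau)\le2\tau$. If the second failed, we would have $d\ge\tau$ between the heights $a(x)$ and $\tau$. By (2.2), the endpoint would then belong to $O_{e,\vartheta}$.

Let $m:=\phi_y$ and $h(p):=\min(h_0,|p|^{-1/100})$. For $p\in\mathbb R$ define:

- $t_p(x)$, the largest value of $|y-a(x)|\le200h(p)$ such that $m(x,y)=p$, or $0$ if there is none;
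- $o(p):=\int_{-8}^8t_p(x)\,dx$;
- $\alpha(p)$, the area of the set of points of $W$ that lie on a segment of length at most $1$, parallel to $e_1$ or $e_2$, with $m=p$ at both ends;
- $\beta(p):=\min_P|W\cap(\{m>p\}\triangle P)|$, the minimum being over half-planes.

Our error terms are
$$\mathcal O:=\int\frac{o(p)}{1+|p|}\,dp,\qquad\mathcal T:=\int\alpha(p)\,dp,\qquad\mathcal B:=\int\beta(p)^4dp,$$
$$\mathcal Y:=\int_{-1}^1\Big(d(x,a(x))+\int_{a(x)}^\tau(y-a(x))|w_{yy}|\,dy\Big)dx,\qquad\mathcal D:=\frac{\mathcal D_{64H}(Q)}{\theta R}.$$
The last one comes from Lemma 2.5 for $A=D^2\phi$. In the normalized picture, $\int_Wg_s\le s^{-1/2}\mathcal D$ for all dyadic $s\le1$.

For a normalized quantity $b$, write $\langle b\rangle:=\sum_Q\theta R\,b$, the sum being over the $L$-flat squares.

**Lemma 3.3.** *We have*
$$\langle\varepsilon\rangle\le CHX,\qquad\langle\varepsilon_\phi+\mathcal B+\mathcal D+\mathcal T\rangle\le C_HN,\qquad\langle\mathcal Y+\mathcal O\rangle\le C_H\big(h_0\log(1/h_0)\,X+N\big).$$

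*Proof.* We work in the original variables. The bounds for $\varepsilon_\phi$ and $\mathcal D$ follow from (3.1) and Lemma 2.5. The bound for $\mathcal B$ follows from Corollary 2.6 and the coarea formula for $\partial_e\phi$.

*The bound for $\varepsilon$.* As in (3.1), it suffices to show that at most $CH$ flat squares with a given $R$ lie within distance $CR$ of a given point. The set $W^+$ of each such square contains one of $C$ fixed discs of radius $R$. Suppose that $Q$ and $Q'$ share a disc. By (3.3), $|\pi-\pi'|\le(\theta+\theta')R/H$ on it. Thus $\theta'\le2\theta$ and $|\pi(z_{Q'})|\le C\theta R/H$. So $Q'$ lies within $C\ell$ of the line $\{\pi=0\}$, which leaves $CH$ possibilities.

*The bound for $\mathcal T$.* Fix $e$, a line parallel to an axis, and an original level $\bar p$. Let $Z_{\bar p}$ be the set of points of the line where $\partial_e\phi=\bar p$. A gap of length $\lambda$ between consecutive points of $Z_{\bar p}$ contributes at most $\lambda/R$. It does so for at most $C_H$ squares of each size, and only if $R\ge\lambda$. Its total contribution is thus at most $C_H$. Finally, $\int\#Z_{\bar p}\,d\bar p$ is the variation of $\partial_e\phi$ on the line, and we integrate over the lines.

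*The bounds for $\mathcal Y$ and $\mathcal O$.* Fix $e$ and a line parallel to it. Consider all the pairs $(I,\vartheta)$ that arise on this line, with lower endpoints $a_I$, and put $V_I:=\int_IM$. The gradient of $w$ varies by at least $\vartheta/8$ on $I$, so $\vartheta\le CV_I$. A point belongs to $O_{e,\vartheta}$ for at most three values of $\vartheta$. Hence the integral of $\sum V_I$ over the lines is at most $CX$. Each pair is used by at most $C_H$ squares of each size.

The contribution of a pair to $\theta R\mathcal Y$ is at most
$$\theta\,\frac{d(a_I)}R+\int_{I\cap B(a_I,8\tau R)}\frac{|z-a_I|}R\,M.$$
By (3.4), both quotients are at most $h_0$. Summing the geometric series in $R$ gives $C_Hh_0V_I$.

In the definition of $t_p$, replace "largest" by "smallest". This changes $o(p)$ by at most $\alpha(p)$, and hence $\mathcal O$ by at most $\mathcal T$. The contribution of a pair to the modified $\theta R\mathcal O$ is
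$$\int\frac{\operatorname{dist}(a_I,Z_{\bar p})}{R(1+|p|)}\,\mathbf 1_{\{\operatorname{dist}(a_I,Z_{\bar p})\le200h(p)R\}}\,d\bar p,\qquad\bar p=\partial_e\phi(z_Q)+\theta p.$$
The interval $J:=\partial_e\phi(I)$ has length at most $V_I$. By (3.3),
$$1+|p|\ge q(\bar p):=\max\{1,\operatorname{dist}(\bar p,J)/(2\vartheta)\},$$
and $q$ does not depend on $Q$. Summing over the squares therefore gives at most
$$C_H\int\frac{\min(h_0,q^{-1/100})}q\,d\bar p\le C_Hh_0\log(1/h_0)\,V_I.\qquad∎$$

For a function $f$ of $x$, let $\operatorname{osc}f$ be its distance in $L^1(-1,1)$ from the affine functions. The next lemma is the main step. It says that the graph of $a$ is straight up to summable errors.

**Lemma 3.4.** *If $\mathcal O,\mathcal T,\mathcal B,\mathcal D\le\varepsilon$, then*
$$\operatorname{osc}a\le C\big(\mathcal O+\mathcal T+h_0^{-4}\mathcal D+\varepsilon^2\big).$$

*Proof.* We look for the size $S$ of the jump of $m$ across the graph. For dyadic $1\le S\le\varepsilon^{-7}$, let
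$$h:=h(S)\ge\varepsilon^{7/100},\qquad\Pi:=\{|x|\le6,\ |y|\le h\}.$$
Below, $\ll$ means that the ratio tends to zero with $\varepsilon$. Thus $\tau\ll h$, $\varepsilon^{1/4}\ll h^2$ and $\varepsilon\ll h^6$. We say that $S$ is *attained* if $|\Pi\cap\{|m|>S\}|>h^2/800$.

**Step 1: attained levels.** Let $S$ be attained. We treat the case $|\Pi\cap\{m>S\}|\ge h^2/1600$, the other sign being identical. Choose $p\in[S/2,S]$ with
$$\beta(p)^4\le C\mathcal B/S,\qquad o(p)\le C\mathcal O.$$
Let $E=\{m>p\}$, and let $P$ be an optimal half-plane. Since $\beta(p)\ll h^2$, the half-plane $P$ meets $\Pi$. Since $E$ misses $W^+$, it contains no point $(x,2h)$ with $|x|\le7$. Hence $P=\{y<b(x)\}$, where $b$ is affine and $|b|\le44h$ on $[-8,8]$.

Suppose that $|b(x)-a(x)|>t_p(x)$. Then $\mathbf 1_E(x,\cdot)$ is constant on the interval with center $b(x)$ and radius $|b(x)-a(x)|-t_p(x)$. It therefore differs from $\mathbf 1_P$ on half of that interval. Consequently
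$$\int_{-8}^8|a-b|\le o(p)+\beta(p)\le C\big(\mathcal O+(\mathcal B/S)^{1/4}\big).\tag{3.5}$$
In particular, $m>S/2$ on $W\cap\{y<a\}$ outside a set of area $C\varepsilon^{1/4}$.

If the largest dyadic $S\le\varepsilon^{-7}$ is attained, (3.5) proves the lemma. Otherwise, fix from now on the smallest dyadic $S\ge1$ that is not attained, and put
$$\mathcal E:=S\mathcal O+\mathcal T+h^{-4}\mathcal D\ll Sh^2.$$

**Step 2: $m$ is nearly a step function in $y$.** Let $\Pi':=\{|x|\le5,\ |y|\le h/2\}$. Cover it by the squares $q$ that meet it in an axis-parallel grid of side $s=h/20$. Then $5q\subset\Pi$.

For $p>S$, let $E=\{m>p\}$, so that $|E\cap5q|\le s^2/2$. Let $E'$ consist of the points of $E$ not counted in $\alpha(p)$. From each point of $E'$, parallel to each axis, there issues a segment of length $s$ contained in $E$. So the lines parallel to $e_2$ that meet $E'\cap3q$ have total measure at most $s/2$. It follows that each line parallel to $e_1$ that meets $E'\cap q$ contains length at least $s/2$ of $(E\setminus E')\cap3q$. Thus
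$$|E'\cap q|\le2|(E\setminus E')\cap3q|,$$
and $|E\cap\Pi'|\le C\alpha(p)$. The negative levels are handled in the same way, and we get
$$\int_{\Pi'}(|m|-S)_+\le C\mathcal T.\tag{3.6}$$

Let $c^\pm(x)$ be $m(x,\pm h/2)$ truncated to $[-S,S]$. For $|p|\le S$, the function $m-p$ has constant sign on $(a+t_p,h/2]$ and on $[-h/2,a-t_p)$. Integrating in $p$ and using (3.6), we find
$$\int_{\Pi'}\big|m-c^+\mathbf 1_{y>a}-c^-\mathbf 1_{y<a}\big|\le2\int_{-S}^So(p)\,dp+C\mathcal T\le C\mathcal E.\tag{3.7}$$
Together with (3.3), this gives
$$\int_{\Pi'}|m|\le CSh,\qquad\int_{\Pi'}|\phi|\le CSh^2.\tag{3.8}$$

**Step 3: the crease has strength at least $cS$.** Take a dyadic $r\in(c_1h,2c_1h]$, where $c_1$ is a small universal constant. Let $\Pi'':=\{|x|\le2,\ |y|\le h/4\}$. We claim that
$$\int_{\Pi''}|A_r|\ge cS.\tag{3.9}$$

If $S>1$, then $S/2$ is attained. By Step 1 and (3.6), $|m_r(x,-h/8)|\ge S/8$ for $|x|\le2$. By (3.3), $|m_r(x,h/8)|\le\tau^2$. The claim follows by integrating $\partial_ym_r$.

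If $S=1$, we use that $u$ is superharmonic near $\Pi$, which holds because $\Pi$ is adjacent to $W^+\subset\Omega$. It gives $\Delta w_r\le2|A_r|$. Let $z=(x,3r)$ with $|x|\le1$. By (3.3), $w_r(z)\le5r$. By (3.3) and $w\ge0$, the mean of $w_r$ on $\partial B(z,h/10)$ is at least $ch$, with $c$ independent of $c_1$. For $c_1$ small, Jensen's formula yields
$$ch\le\int_{\Pi''}\log_+\frac h{10|z-z'|}\,|A_r(z')|\,dz'.$$
The integral of this kernel in $x$ is at most $Ch$. This proves (3.9).

**Step 4: the direction of the Hessian.** For a symmetric matrix $B$, write $B^{xx}=\mathbf t\cdot B\mathbf t$, $B^{xy}=\mathbf t\cdot Be$ and $B^{yy}=e\cdot Be$. Let $0\le\Xi\le1$ be a standard cutoff in the variables $(x,y/h)$, equal to $1$ on $\Pi''$ and supported in $\{|x|\le3,\ |y|\le h/3\}$. Put $\bar A:=\int\Xi A_r$.

Integration by parts and (3.8) give $|\bar A^{xx}|\le CSh^2$ and $|\bar A^{xy}|\le CSh$. By (3.9) and Lemma 2.5,
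$$|\bar A|\ge cS,\qquad\Big|\hat A-\frac{\bar A}{|\bar A|}\Big|^2\le\frac2{|\bar A|}\int\Xi g_r\le h^4.$$
Since $h\le h_0$ is small, we conclude that
$$|\hat A^{xx}|\le Ch^2,\qquad|\hat A^{xy}|\le Ch,\qquad|\hat A^{yy}|\ge c,\qquad|\bar A^{yy}|\ge cS.$$
Let $\varsigma$ be the sign of $\hat A^{yy}$. By (2.6) and Young's inequality, for all dyadic $s\le r$,
$$|A_s|\le C(\varsigma A_s^{yy}+g_s),\qquad|A_s^{xx}|+h|A_s^{xy}|+h^2|A_s^{yy}|\le C(h^2|A_s|+h^{-2}g_s).\tag{3.10}$$

**Step 5: $\phi$ is nearly affine on each side.** Let $\Pi^\pm:=\{|x|\le4,\ h/8\le\pm y\le h/4\}$. Take cutoffs $\Xi^\pm$ equal to $1$ on the $3r$-neighborhood of $\Pi^\pm$ and supported in $\{|x|\le9/2,\ h/16\le\pm y\le h/3\}$. By (3.7), for dyadic $s\le r$,
$$\Big|\int\Xi^\pm A_s^{yy}\Big|=\Big|\int(\Xi^\pm_y*\rho_s)\,(m-c^\pm(x))\Big|\le\frac{C\mathcal E}h.$$
The first inequality in (3.10) then gives $\int\Xi^\pm|A_s|\le C(\mathcal E/h+s^{-1/2}\mathcal D)$. Since $\phi_{2s}=\chi_s*\phi_s$, we deduce
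$$\int_{\Pi^\pm}\big(|\phi-\phi_r|+h|m-m_r|\big)\le Ch\sum_{s<r}s\int\Xi^\pm|A_s|\le Ch\mathcal E.$$
Now apply Poincaré's inequality to $\phi_r$ in the variables $(x,y/h)$, and use the second inequality in (3.10). We find affine functions $\pi^\pm$ with
$$\int_{\Pi^\pm}\big(|\phi-\pi^\pm|+h|m-\pi_y^\pm|\big)\le C(h\mathcal E+h^{-5/2}\mathcal D)\le Ch\mathcal E.\tag{3.11}$$

Comparison with (3.7) gives $\int_{-4}^4|c^\pm-\pi^\pm_y|\,dx\le C\mathcal E/h$. So, on $|x|\le4$, (3.7) also holds with the constants $\pi_y^\pm$ in place of $c^\pm$. This has two consequences. First,
$$cS\le|\bar A^{yy}|=\Big|\int(\Xi_y*\rho_r)\,m\Big|\le C|\pi_y^+-\pi_y^-|+C\mathcal E/h,$$
so that $|\pi^+_y-\pi^-_y|\ge cS$. Second, we may integrate $m$ in $y$ from $\Pi^\pm$ to the graph. With (3.11), this gives
$$\int_{-4}^4|(\phi-\pi^\pm)(x,a(x))|\,dx\le C\mathcal E.$$
Subtracting the two estimates, the graph of $a$ is within $C\mathcal E/S$, in $L^1$, of the line $\{\pi^+=\pi^-\}$. Since $h^{-4}/S\le h_0^{-4}$, the lemma follows. ∎

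It remains to pass from the graph to the solution.

*Proof of Proposition 3.2.* Let $\Gamma:=\{|x|\le1,\ \tau\le y\le1\}$. By (3.3), $y^\sigma\le Cd^\sigma$ in $\Gamma$. Use (2.2) on the top side of $\Gamma$, and Taylor's formula in $y$ starting from there. We find an affine function $\pi_0$ such that
$$\sup_{\tau\le y\le1}\int_{-1}^1|u-\pi_0|\,dx\le C\varepsilon.\tag{3.12}$$
In the same way,
$$\operatorname{osc}\phi(\cdot,\tau)\le C\varepsilon_\phi,\qquad\int_{-1}^1|w_y(x,\tau)-w_y(0,1)|\,dx\le C\varepsilon\tau^{-\sigma}.$$

Apply (2.5) at the points $(x,a(x))$, where $|\nabla w|\le4$. For a fixed point $z$ and a dyadic $s\le9\tau$, the set of $x$ such that $d(x,a(x))\in[s,2s]$ and $|z-(x,a(x))|\le40s$ has measure at most $Cs$. By Fubini's theorem,
$$\int_{-1}^1w(x,a(x))\,dx\le C\mathcal Y+C\varepsilon\tau^{1-\sigma}.$$
Insert these bounds into the identity
$$w(x,\tau)=w(x,a)+(\tau-a)\,w_y(x,\tau)-\int_a^\tau(y-a)\,w_{yy}\,dy.$$
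Using (3.4), we obtain
$$\mathcal R:=\operatorname{osc}u(\cdot,\tau)\le C\big(\operatorname{osc}a+\mathcal Y+\varepsilon_\phi+\tau^{1/2}\varepsilon\big).\tag{3.13}$$
By (3.12), we also have $\mathcal R\le C\varepsilon$.

Adjust $\pi_0$ so that it realizes $\mathcal R$ on $\{y=\tau\}$. This preserves (3.12). Let $v$ be the Poisson integral, in $\{y>\tau\}$, of $(u-\pi_0)\mathbf 1_{|x|\le1}$. Then $|D^2v|\le C_H\mathcal R$ on $Q$. The harmonic function $u-\pi_0-v$ vanishes on the bottom side of $\Gamma$ and has $L^1(\Gamma)$ norm at most $C\varepsilon$. By reflection, its Hessian is at most $C\varepsilon$ on $Q$. The normalized square has area $H^{-2}$, so
$$\frac{\delta(Q)}{\theta R}\le CH^{-2}\varepsilon+C_H\mathcal R.$$

If the hypothesis of Lemma 3.4 holds, we use it in (3.13). If it fails, we use $\mathcal R\le C\varepsilon\le C(\mathcal O+\mathcal T+\mathcal B+\mathcal D)$. In both cases,
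$$\frac{\delta(Q)}{\theta R}\le(CH^{-2}+C_H\tau^{1/2})\,\varepsilon+C_H(\mathcal Y+\mathcal O)+C_{H,h_0}(\varepsilon_\phi+\mathcal B+\mathcal D+\mathcal T).$$
Lemma 3.3 now gives
$$\sum_{Q\ L\text{-flat}}\delta(Q)\le\Big(\frac CH+C_Hh_0\log\frac1{h_0}+C_HL^{-1/20}\Big)X+C_{H,h_0}N.$$
We conclude by choosing $H$, then $h_0$, then $L$. ∎

### 3.3. The estimate

*Proof of Proposition 2.2.* Propositions 3.1 and 3.2 give
$$X\le CN+C\sum_Q\delta(Q)\le2C\eta X+C_\eta N.$$
Since $X<\infty$, a small universal $\eta$ yields $X\le CN$. The result follows from Lemma 2.3. ∎

*Proof of Theorem 1.1 for $n=2$.* By (1.2) and lower semicontinuity, it suffices to prove (1.1) for a smooth obstacle in $B_{9/10}$. After subtracting an affine function from $u$ and $\phi$, we may assume that $\|\phi\|_{W^{2,1}}\le C\|D^2\phi\|_{L^1}$. Since $u$ is superharmonic,
$$\|u\|_{W^{1,3/2}(B_{3/4})}\le C\|u\|_{L^1(B_{9/10})}.$$

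Take $0\le\zeta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and $\zeta'\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Let $G$ be the Newtonian potential with $\Delta G=2\nabla\zeta\cdot\nabla u+u\Delta\zeta$. This right-hand side is Lipschitz, so $G\in C^2$. Moreover,
$$\|G\|_{W^{2,3/2}(B_3)}\le C\|u\|_{L^1(B_{9/10})}.$$
In $B_2$ we have $\Delta(\zeta u-G)=\zeta\Delta u$. Hence the pair $(\zeta u-\zeta'G,\ \zeta\phi-\zeta'G)$ is admissible, and Proposition 2.2 gives (1.1). Applying (1.1) on small balls shows that $D^2u\in\mathcal M(B_1)$. ∎

## 4. Counterexample in higher dimensions

In the plane, a small cluster of contact points can carry mass only if the obstacle has a logarithmically high bump there. This is the content of (2.4). For $n\ge3$ that logarithm is missing, and a construction modeled on Hashin's coated spheres [Has] gives a counterexample.

*Proof of Theorem 1.1 for $n\ge3$.* For $0<\varrho<\frac14$, let $v_\varrho$ be the Newtonian potential with
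$$-\Delta v_\varrho=\varrho^{-n}\mathbf 1_{B_\varrho}-\mathbf 1_{B_1}.$$
It is $C^{1,1}$, nonnegative and supported in $\overline B_1$. In $B_1\setminus B_\varrho$, it equals $\frac{|x|^{2-n}}{n(n-2)}+\frac{|x|^2}{2n}$ up to an additive constant.

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and let $\psi_\varrho:=\zeta(\cdot/\varrho)v_\varrho$. In $B_{2\varrho}$ we have $|D^jv_\varrho|\le C_n\varrho^{2-n-j}$ for $j=0,1,2$. The case $j=0$ is where $n\ge3$ is used. Therefore
$$|D^2v_\varrho|+|D^2\psi_\varrho|\le C_n\varrho^{-n},\qquad\int|D^2\psi_\varrho|\le C_n,\qquad\int|D^2v_\varrho|\ge c_n\log\frac1\varrho-C_n.$$

Let $\varrho_k=e^{-2^k}$ for $k\ge1$. Choose pairwise disjoint balls $B(x_{k,i},R_k)\subset B_{1/2}$, with $R_k\le\varrho_k^{nk}$, such that generation $k$ has total volume comparable to $2^{-k}$. Define
$$u:=-\frac{|x|^2}{2n}+\sum_{k,i}R_k^2\,v_{\varrho_k}\Big(\frac{x-x_{k,i}}{R_k}\Big),\qquad\phi:=-\frac{|x|^2}{2n}+\sum_{k,i}R_k^2\,\psi_{\varrho_k}\Big(\frac{x-x_{k,i}}{R_k}\Big).$$
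Generation $k$ has $C^{1,\alpha}$ norm at most $C_nR_k^{1-\alpha}\varrho_k^{-n}$. So both series converge in $C^{1,\alpha}$ for every $\alpha<1$. The second one also converges in $W^{2,1}$.

Each partial sum of $u$ is superharmonic and lies above the corresponding partial sum of $\phi$. The two differ only in the shells $\varrho_kR_k<|x-x_{k,i}|<R_k$, where $u$ is harmonic. So the partial sums solve the obstacle problem, and hence so does $u$. Finally, the integral of $|D^2u|$ over the balls is at least
$$c_n\sum_k2^{-k}(2^k-C_n)=\infty.\qquad∎$$

**Remark 4.1.** In this example, $|D^2\phi|\log^\gamma(2+|D^2\phi|)$ is integrable for every $\gamma<1$. Integrability for $\gamma=1$ would imply $u\in W^{2,1}_{\rm loc}$, by the Lewy–Stampacchia inequality and the $L\log L$ bound for singular integrals.

## 5. An application to one-sided regularity

We return to the question that motivated [FT]. In the plane, their result on superharmonic functions now applies under an assumption on the obstacle alone.

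**Corollary 5.1.** *Let $n=2$ and $D^2\phi\in\mathcal M(B_1)$. Then $(D^2u)_+\in L^1_{\rm loc}(B_1)$. If $\phi\in W^{2,1}_{\rm loc}$, then $u\in W^{2,1}_{\rm loc}$.*

*Proof.* By Theorem 1.1, $D^2u$ is a measure. By [FT, Proposition 2.1], the singular part of the Hessian measure of a superharmonic function is negative semidefinite. This gives the first claim.

If $\phi\in W^{2,1}_{\rm loc}$, then $|\Delta u_j|\le|\Delta\phi_j|$ and (1.2) show that $\Delta u\in L^1_{\rm loc}$. The singular part of $D^2u$ is then semidefinite with zero trace, so it vanishes. ∎

By [FT, Proposition 4.1], the exponent $1$ cannot be improved. In that example $u=\phi$, so the obstacle itself has no one-sided regularity. If the obstacle has a one-sided bound, as in the thin obstacle problem, there is a gain in every dimension.

**Theorem 5.2.** *Let $n\ge2$, and let $D^2\phi\le\Lambda\,\mathrm{id}$ in $B_1$ for some $\Lambda\ge0$. Then $D^2u\in\mathcal M(B_1)$ and $(D^2u)_+\in L^2_{\rm loc}(B_1)$. The exponent $2$ is optimal, even for concave Lipschitz obstacles.*

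*Proof.* We use the identity that underlies $H^2$ regularity in convex domains [Gri, Chapter 3]. Let $T(A):=(\operatorname{tr}A)\,\mathrm{id}-A$. The form $T(A):B$ is symmetric, and $T(D^2f)$ is divergence free.

Suppose first that $\phi$ is smooth, and let $w=u-\phi$. For a cutoff $\zeta\ge0$, integration by parts gives
$$\int\zeta\,\big[T(D^2u):D^2u-T(D^2\phi):D^2\phi\big]=-\int T(D^2\zeta)\nabla w\cdot\nabla(u+\phi).$$
The bracket vanishes a.e. in $\{w=0\}$. In $\{w>0\}$, its first term equals $-|D^2u|^2$. In terms of the eigenvalues $\lambda_i\le\Lambda$ of $D^2\phi$,
$$T(D^2\phi):D^2\phi=\sum_{i\ne j}\lambda_i\lambda_j\ge-C_n\Lambda|D^2\phi|.$$
Therefore
$$\int_{\{w>0\}}\zeta|D^2u|^2\le C_n\Lambda\int\zeta|D^2\phi|+C_\zeta\big(\|\nabla u\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2\big).$$

For a general semiconcave $\phi$, the right-hand side stays bounded along the approximation (1.2). So $D^2u_j\le f_j\,\mathrm{id}$, where $f_j:=\Lambda+|D^2u_j|\mathbf 1_{\{u_j>\phi_j\}}$ is locally bounded in $L^2$. In the limit, $D^2u\le f\,\mathrm{id}$ for some $0\le f\in L^2_{\rm loc}$. This proves the first assertion.

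For optimality, let $z=x_1+ix_2$. Using the principal branch, define
$$u:=\sum_{k\ge3}2^{-k}\operatorname{Re}z^{1+1/k},\qquad\phi:=-|x_2|-\sum_{k\ge3}2^{-k}\cos(\pi/k)\,(x_1)_-^{1+1/k}.$$
The obstacle is concave and Lipschitz in $B_1$. Since $u$ is $1$-Lipschitz there, $u\ge u(x_1,0)-|x_2|\ge\phi$.

The function $u$ is even in $x_2$ and harmonic outside $\{x_1\le0,\ x_2=0\}$. On that set, $u=\phi$ and $\partial_2u(x_1,0^+)\le0$. So $u$ solves the obstacle problem. In the sector $|\arg z|<\pi/4$, we have $\partial_{11}u\ge c_k|z|^{1/k-1}$ for every $k\ge3$, with $c_k>0$. Hence $(D^2u)_+\notin L^p_{\rm loc}$ for any $p>2$. ∎
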